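\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm I}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dA}{\,\mathrm dA}
\newcommand{\dth}{\,\mathrm d\theta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title[Rough stationary domains for Robin torsion]
{Stationary Planar Domains for Robin Torsion\\ without Boundary Regularity}
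\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35N25, 35R35, 49Q10, 30C35}
\keywords{Robin torsional rigidity, first Robin eigenvalue, stationary
domains, Jordan domains, free boundary regularity, Airy stress function}

\begin{document}

\begin{abstract}
Li and Yang showed that disks are the only simply connected planar domains
of class $C^{2,\alpha}$ that are stationary for Robin torsional rigidity at
fixed area. We remove the regularity hypothesis. For every positive Robin
parameter, the conclusion holds among all Jordan domains, rectifiable or
not, and more generally among all Carath\'eodory domains. The same is true
for the first Robin eigenvalue. In this generality the boundary has no
curvature, the solution may vanish on part of it, and no minimality is
available. We realize the Airy stress function as a logarithmic potential,
and deduce that the Riemann map and the solution are H\"older continuous and
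that the boundary is smooth wherever the solution is positive. An arc on
which the solution decays to zero would have to spiral faster than
univalence permits. Hence the whole boundary is smooth, and a minimum
principle identifies it as a circle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\Omega\subset\R^2=\mathbb C$ be a bounded domain, let
$\Gamma=\partial\Omega$, and fix $\beta>0$. We write $\mathrm ds$ for the
one-dimensional Hausdorff measure $\mathcal H^1$. The Robin problem on an
arbitrary domain is defined, as in \cite{Mazya,Daners,ArendtWarma}, by the
form
\[
 Q(\varphi)=\int_\Omega|\nabla\varphi|^2\dx+\beta\int_\Gamma\varphi^2\ds,
 \qquad
 \mathcal V=\{\varphi\in H^1(\Omega)\cap C(\overline\Omega):
 Q(\varphi)<\infty\}.
\]
The Robin torsional rigidity and the first Robin eigenvalue are
\[
 T_\beta(\Omega)=\sup_{\varphi\in\mathcal V}
 \Big(2\int_\Omega\varphi\dx-Q(\varphi)\Big),
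 \qquad
 \Lambda_\beta(\Omega)=\inf_{\varphi\in\mathcal V\setminus\{0\}}
 \frac{Q(\varphi)}{\int_\Omega\varphi^2\dx}.
\]
On Lipschitz domains these are the usual quantities. In particular
$T_\beta(\Omega)=\int_\Omega u\dx$, where $-\Delta u=1$ in $\Omega$ and
$u_\nu+\beta u=0$ on $\Gamma$, with $\nu$ the outward unit normal. We call
$\Omega$ \emph{stationary} for $T_\beta$ if
\begin{equation}\label{eq:stationary}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}T_\beta\big((\Id+tV)(\Omega)\big)=0
 \quad\text{whenever } V\in C_c^\infty(\R^2;\R^2),\quad
 \int_\Omega\diver V\dx=0,
\end{equation}
and similarly for $\Lambda_\beta$. This condition makes no reference to the
smoothness of $\Gamma$. When $\Gamma$ is of class $C^{2,\alpha}$, with
curvature $\kappa$ (positive for disks), it amounts to the overdetermined
condition
\begin{equation}\label{eq:classical}
 \frac12|\nabla u|^2-\beta^2u^2+\frac\beta2\kappa u^2-u=\text{constant}
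 \qquad\text{on }\Gamma.
\end{equation}

Balls maximize $T_\beta$ at fixed volume \cite{BucurGiacomini}, and Bandle
and Wagner \cite{BandleWagner} asked whether there are other stationary
domains. For smooth domains in any dimension, Gavitone and Molinarolo
\cite{GavitoneMolinarolo} and Barbato and Molinarolo
\cite{BarbatoMolinarolo} proved rigidity under a lower curvature bound and a
restriction on the constant in \eqref{eq:classical}. Li and Yang
\cite[Theorem~1.1]{LiYang} removed both conditions in the plane: a bounded
simply connected domain with $C^{2,\alpha}$ boundary is stationary for
$T_\beta$ only if it is a disk. All these proofs start from the pointwise
condition \eqref{eq:classical}, and so do not apply to $C^1$ or Lipschitz
domains.

For Serrin's problem \cite{Serrin}, the Dirichlet counterpart of
\eqref{eq:classical}, regularity is known to matter. Figalli and Zhang
\cite{FigalliZhang} proved rigidity for the distributional formulation among
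sets of finite perimeter with an upper density bound; see also
\cite{DomingoRosOton} for Lipschitz domains. Zhang \cite{Zhang} proved
rigidity for planar Smirnov domains, and constructed noncircular rectifiable
Jordan domains that solve the distributional problem. De Philippis, Hirsch,
and Nahon \cite{DHN} then showed that these examples are not critical for
the Dirichlet torsional rigidity, and that adding criticality to the
distributional condition restores rigidity in the plane.

The Robin problem has a further difficulty. The curvature in
\eqref{eq:classical} carries the weight $u^2$, and positive solutions of
Robin problems on rough domains need not be bounded away from zero
\cite{BassBurdzyChen}. Indeed, the form $Q$ imposes a Dirichlet condition on
any arc of $\Gamma$ that has no rectifiable subarc. For minimizers of Robin
free boundary problems, a positive lower bound and partial regularity are
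obtained by comparison with competitors
\cite{CaffarelliKriventsov,Kriventsov}. No such comparison is possible for a
domain that is only stationary.

Our main result shows that stationarity alone suffices. Recall that a
bounded simply connected domain $\Omega$ is a \emph{Carath\'eodory domain}
if $\partial\Omega=\partial\Omega_\infty$, where $\Omega_\infty$ is the
unbounded component of $\R^2\setminus\overline\Omega$. This is a purely
topological condition, satisfied by the interior of every Jordan curve.

\begin{theorem}\label{thm:main}
Let $\beta>0$, and let $\Omega\subset\R^2$ be a Jordan domain or, more
generally, a Carath\'eodory domain. Then $\Omega$ is stationary for
$T_\beta$ if and only if it is a disk.
\end{theorem}

Theorem~\ref{thm:main} contains the theorem of Li and Yang. It covers all
simply connected Lipschitz domains and all rectifiable Jordan domains, with
no Smirnov or density condition. The boundary may also have infinite length
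or positive area, and it need not be locally connected. We make no claim for
other domains, such as those with slits or holes, or in higher dimensions.

The proof has three parts. First, we construct the Airy stress function $W$
of \cite{LiYang} as the logarithmic potential of a measure carried by
$\overline\Omega$. Stationarity then yields a quadrature identity for
harmonic functions and a formula for $D^2W$ in $\Omega$
(Lemma~\ref{lem:airy}). The Lagrange multiplier is negative. With this sign,
the two identities imply that the Riemann map and the transplanted solution
are H\"older continuous (Proposition~\ref{prop:holder}).

Second, we prove that $\Gamma$ is smooth wherever $u>0$
(Proposition~\ref{prop:local}). If $u$ tended to zero along a smooth arc,
condition \eqref{eq:classical} would make the tangent turn by an angle at
least of order $1/u$, whereas Koebe's distortion theorem allows only a
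logarithmic amount. Thus $u$ is either positive on $\Gamma$ or identically
zero there. A reflection argument excludes the second case.

Third, we prove rigidity for smooth domains. For torsion this is the theorem
of \cite{LiYang}. We include a short version of their argument, based on the
observation that their auxiliary function is a minimum of harmonic
functions. In this form the argument also applies to the first Robin
eigenvalue (Theorem~\ref{thm:eigenvalue}), which lies outside the semilinear
theorem of \cite{LiYang} even for smooth domains.

\textbf{Organization.}
Section~\ref{sec:variation} sets up the weak problem and states the
regularity theorem. Section~\ref{sec:airy} constructs the stress function.
Sections~\ref{sec:holder} and~\ref{sec:boundary} prove the regularity
theorem, and Section~\ref{sec:rigidity} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:eigenvalue} treats the eigenvalue and semilinear problems.

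\section{The energy space and the first variation}\label{sec:variation}

From now on $\Omega$ is a Carath\'eodory domain, $\D$ is the unit disk with
area measure $\mathrm dA$, $\T=\partial\D$, and $f:\D\to\Omega$ is a
conformal bijection. The letter $K$ denotes a finite constant that may
change from line to line. We refer to \cite{Pommerenke} for standard facts
on conformal maps and to \cite{GilbargTrudinger} for elliptic estimates.
Koebe's distortion estimates give
\begin{equation}\label{eq:koebe}
 \Big|\frac{f''(w)}{f'(w)}\Big|\le\frac6{1-|w|^2},
 \qquad |f'(w)|\ge\frac{|f'(0)|}8(1-|w|).
\end{equation}
Let $\Gamma_0$ be the set of points of $\Gamma$ that have a neighborhood in
which $\Gamma$ has finite length. It is relatively open, and it may be
empty.

\begin{lemma}\label{lem:conformal}
\begin{itemize}
\item[(1)] If $f$ extends continuously to two distinct points of $\T$, its
values there are distinct.
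\item[(2)] There is an open set $O\subset\T$ such that $f$ extends to a
homeomorphism of $\D\cup O$ onto $\Omega\cup\Gamma_0$. This extension is
locally absolutely continuous on $O$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that both values equal $x$. The chord joining the two points is
mapped to a Jordan curve in $\Omega\cup\{x\}$. The inside of this curve
misses $\Omega_\infty$, hence misses $\Gamma$, and so lies in $\Omega$. It
is therefore the image of one of the two parts into which the chord cuts
$\D$. Then $f$ tends to $x$ along a whole arc of $\T$, which is impossible.

(2) For Jordan domains the first assertion is Carath\'eodory's theorem. In
general, let $O$ be the set of $\zeta\in\T$ near which $f$ extends
continuously, with $f(\zeta)\in\Gamma_0$. Given $x\in\Gamma_0$, choose a
small disk $B$ centered at $x$ such that $\Gamma\cap\overline B$ has finite
length and $\Gamma\cap\partial B$ is finite. The preimages of the finitely
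many crosscuts forming $\Omega\cap\partial B$ divide $\D$ into finitely many
Jordan domains. Let $D$ be one of those mapped into $B$. The boundary of
$f(D)$ is a continuum of finite length, hence locally connected, so $f|_D$
extends continuously to $\overline D$. Every cluster value $\zeta$ of
$f^{-1}$ at $x$ belongs to such a set $\overline D$ and is mapped to $x$ by
this extension. Since $f(\partial D\cap\D)\subset\partial B$, the domains
$D$ and $\D$ coincide near $\zeta$. Thus $\zeta\in O$ and $f(\zeta)=x$. By
(1), $\zeta$ is unique, which proves the first assertion.

Now let $\chi\in C_c^\infty(O)$. The function $\chi f$ is continuous and of
bounded variation on $\T$. Its Fourier coefficients
$\sum_{j\ge0}\widehat f(j)\widehat\chi(n-j)$ decay rapidly as $n\to-\infty$.
After subtracting a smooth function, we may therefore apply the theorem of
F. and M. Riesz to its derivative. Hence $\chi f$ is absolutely continuous.
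\end{proof}

Put $\lambda=|\partial_\theta f(e^{i\theta})|$ on $O$ and $\lambda=0$ on
$\T\setminus O$, and let $\tau$ be the unit tangent, defined almost
everywhere on $\Gamma_0$. By continuity, every $\varphi\in\mathcal V$
vanishes on $\Gamma\setminus\Gamma_0$. Consequently
\[
 Q(\varphi)=\int_\D|\nabla(\varphi\circ f)|^2\dA
 +\beta\int_\T(\varphi\circ f)^2\lambda\dth.
\]
Maz'ya's inequality \cite{Mazya} (see also \cite{Daners}) states that, on
every bounded planar domain,
\begin{equation}\label{eq:mazya}
 \|\varphi\|_{L^2(\Omega)}\le
 K\Big(\int_\Omega|\nabla\varphi|\dx+\int_\Gamma|\varphi|\ds\Big),
 \qquad\varphi\in H^1(\Omega)\cap C(\overline\Omega).
\end{equation}
Applied to $\varphi^2$, together with H\"older's inequality, it gives
\begin{equation}\label{eq:L4}
 \|\varphi\|_{L^4(\Omega)}^2\le KQ(\varphi),\qquad\varphi\in\mathcal V.
\end{equation}

Let $X$ be the completion of $\mathcal V$ in the norm $Q^{1/2}$. If
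$(\varphi_j)$ is a Cauchy sequence, then $\varphi_j$ converges in
$H^1(\Omega)$ by \eqref{eq:L4}. Hence $\varphi_j\circ f$ converges in
$H^1(\D)$, and its trace converges in $L^2(\T)$. Thus $X$ is a space of
functions $\varphi\in H^1(\Omega)$, whose boundary values on $\Gamma_0$ are
given by the trace of $\varphi\circ f$. All boundary integrals involving
elements of $X$ are taken over $\Gamma_0$. For $t\ge0$, the truncations
$(\varphi-t)_+$ and $\min\{\varphi,t\}$ act continuously on $X$.

To treat several problems at once, let $g\in C^1([0,\infty))$ and
$G(t)=\int_0^tg$ satisfy
\begin{equation}\label{eq:g}
 0<t\,g(t)\le4G(t)\qquad\text{for }t>0.
\end{equation}
A \emph{stationary solution} is a bounded function $u\in X$, positive in
$\Omega$, such that
\begin{equation}\label{eq:weak}
 \int_\Omega\nabla u\cdot\nabla\varphi\dx+\beta\int_{\Gamma_0}u\varphi\ds
 =\int_\Omega g(u)\varphi\dx\qquad\text{for all }\varphi\in X,
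\end{equation}
and such that, for some $C\in\R$,
\begin{equation}\label{eq:inner}
 \mathcal E(V)=C\int_\Omega\diver V\dx
 \qquad\text{for all }V\in C_c^\infty(\R^2;\R^2),
\end{equation}
where
\[
 \mathcal E(V)=\int_\Omega\Big[\Big(\frac12|\nabla u|^2-G(u)\Big)\diver V
 -\nabla u\cdot DV\,\nabla u\Big]\dx
 +\frac\beta2\int_{\Gamma_0}u^2\,\tau\cdot DV\,\tau\ds.
\]

\begin{lemma}\label{lem:variation}
The derivative in \eqref{eq:stationary} exists, both for $T_\beta$ and for
$\Lambda_\beta$. The domain $\Omega$ is stationary for $T_\beta$ if and only
if its torsion function is a stationary solution with $g\equiv1$. It is
stationary for $\Lambda_\beta$ if and only if its positive first
eigenfunction is a stationary solution with $g(t)=\Lambda_\beta(\Omega)t$.
\end{lemma}

\begin{proof}
By \eqref{eq:L4} and the local Rellich theorem, $X$ embeds compactly in
$L^2(\Omega)$. So both extrema are attained in $X$, the extremals satisfy
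\eqref{eq:weak}, and $\Lambda_\beta>0$. If $u$ is an extremal, so is $|u|$,
which is superharmonic and therefore positive in $\Omega$. It follows that
the torsion function is positive and that $\Lambda_\beta$ is a simple
isolated eigenvalue with a positive eigenfunction.

In both cases $g(u)\in L^4(\Omega)$. Testing \eqref{eq:weak} with $(u-t)_+$
and using \eqref{eq:L4} gives $\|(u-t)_+\|_{L^4}\le K|\{u>t\}|^{1/2}$. Hence
$(t'-t)^4|\{u>t'\}|\le K|\{u>t\}|^2$ for $t'>t\ge0$, and $u$ is bounded by
Stampacchia's iteration lemma.

For small $t$, composition with the diffeomorphism $\Phi_t=\Id+tV$
identifies the class $\mathcal V$ of $\Phi_t(\Omega)$ with that of $\Omega$.
The area measure becomes $\det D\Phi_t\dx$, and the form becomes
\[
 \int_\Omega|(D\Phi_t)^{-\mathsf T}\nabla\varphi|^2\det D\Phi_t\dx
 +\beta\int_{\Gamma_0}\varphi^2\,|D\Phi_t\,\tau|\ds.
\]
This is a smooth family of bounded coercive forms on the fixed space $X$.
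The maximum value $T_\beta$ and the simple eigenvalue $\Lambda_\beta$ are
therefore differentiable in $t$, and their derivatives are obtained by
differentiating the coefficients with $u$ fixed. The result is
$-2\mathcal E(V)$ for $T_\beta$ and $2\mathcal E(V)/\|u\|_{L^2}^2$ for
$\Lambda_\beta$. Finally, the linear functional $\mathcal E$ vanishes on the
kernel of $V\mapsto\int_\Omega\diver V\dx$ exactly when \eqref{eq:inner}
holds.
\end{proof}

The next three sections prove the following theorem.

\begin{theorem}\label{thm:regularity}
Let $u$ be a stationary solution on a Carath\'eodory domain $\Omega$, with
$g$ as in \eqref{eq:g}. Then, for every $\alpha\in(0,1)$, the boundary
$\Gamma$ is a Jordan curve of class $C^{2,\alpha}$ and
$u\in C^{2,\alpha}(\overline\Omega)$. Moreover $u>0$ on $\overline\Omega$,
and
\begin{equation}\label{eq:pointwise}
 u_\nu+\beta u=0,\qquad
 \beta\kappa u^2=2\big(G(u)+C\big)+\beta^2u^2-u_s^2
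 \qquad\text{on }\Gamma,
\end{equation}
where $u_s$ is the derivative of $u$ with respect to arclength.
\end{theorem}

\section{The Airy stress function as a logarithmic potential}
\label{sec:airy}

Fix a stationary solution $u$ and put $k=G(u)+C$. On smooth domains, Li and
Yang \cite[Lemma~2.2]{LiYang} obtain a normalized stress function by
integrating the stress tensor twice. We define it instead on the whole plane
by
\[
 W=\frac1{2\pi}\log|\cdot|*\mu,\qquad
 \mu=k\,\mathbf 1_\Omega\dx-\frac\beta4u^2\,\mathbf 1_{\Gamma_0}\ds.
\]
On the unit disk we use the functions
\[
 U=u\circ f,\qquad Y=W\circ f,\qquad F=(k\circ f)\,|f'|^2\in L^1(\D).
\]
The balayage of $F$ is the function $N\in L^1(\T)$ given by
\[
 N(\zeta)=\int_\D P(w,\zeta)F(w)\dA(w),\qquad
 P(w,\zeta)=\frac1{2\pi}\frac{1-|w|^2}{|\zeta-w|^2}.
\]
The balayage form of a quadrature identity is also the starting point of the
construction in \cite{Zhang}. Below, the subscripts $z,\bar z,w$ denote
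Wirtinger derivatives.

\begin{lemma}\label{lem:airy}
We have $C<0$ and
\begin{equation}\label{eq:balayage}
 \frac\beta4U^2\lambda=N\qquad\text{a.e. on }\T.
\end{equation}
The function $W$ vanishes outside $\overline\Omega$, and $-Y$ is the Green
potential of $F$ in $\D$. Furthermore,
\begin{equation}\label{eq:hessian}
 D^2W=\frac12\Big[\Big(k+\frac12|\nabla u|^2\Big)\Id
 -\nabla u\otimes\nabla u\Big]\qquad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{eq:hessian-disk}
 Y_{ww}-\frac{f''}{f'}\,Y_w=-\frac12U_w^2\qquad\text{in }\D.
\end{equation}
\end{lemma}

\begin{proof}
Regard vectors as complex numbers. Then $\diver V=2\re V_z$ and
$\xi\cdot DV\,\xi=\re(|\xi|^2V_z+\bar\xi^{\,2}V_{\bar z})$. Applying
\eqref{eq:inner} to $V$ and to $iV$, we obtain
\begin{equation}\label{eq:complex}
 2\int V_z\dd\mu+\int V_{\bar z}\dd\sigma=0,\qquad
 \sigma=4u_z^2\,\mathbf 1_\Omega\dx
 -\frac\beta2u^2\bar\tau^2\,\mathbf 1_{\Gamma_0}\ds.
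\end{equation}
Taking $V$ equal to a polynomial in $z$ near $\overline\Omega$ shows that
$\mu$ annihilates all such polynomials. In particular $\mu$ has total mass
zero. Together with \eqref{eq:weak} for $\varphi=u$ and \eqref{eq:g}, this
gives
\[
 4C|\Omega|=\beta\int_{\Gamma_0}u^2\ds-4\int_\Omega G(u)\dx
 =\int_\Omega\big(ug(u)-4G(u)-|\nabla u|^2\big)\dx<0.
\]

By Farrell's theorem \cite{Farrell,RubelShields}, every bounded holomorphic
function on a Carath\'eodory domain is the pointwise limit of polynomials
that are uniformly bounded on the domain. Let $p_j$ be such polynomials for
$(f^{-1})^n$, where $n\ge0$. Then $p_j\circ f\to w^n$ boundedly in $\D$, and
hence also weak-$*$ in $L^\infty(\T)$. Passing to the limit in
$\int p_j\dd\mu=0$, we find
\[
 \frac\beta4\int_\T\zeta^nU^2\lambda\dth=\int_\D w^nF\dA
 =\int_\T\zeta^nN\dth.
\]
Both sides of \eqref{eq:balayage} are real, so they have the same Fourier
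coefficients. This proves \eqref{eq:balayage}. By Fubini's theorem,
\begin{equation}\label{eq:quadrature}
 \int_\D\omega F\dA=\frac\beta4\int_\T\omega U^2\lambda\dth
 \qquad\text{for every bounded harmonic }\omega\text{ on }\D.
\end{equation}

For $x\notin\overline\Omega$, the choice $\omega=\log|f-x|$ gives $W(x)=0$.
For $w_0\in\D$, choose $\omega=\log|f-f(w_0)|+2\pi\mathcal G(\cdot,w_0)$,
where $\mathcal G$ is the Green function of $-\Delta$ in $\D$. This gives
$Y(w_0)=-\int_\D\mathcal G(\cdot,w_0)F\dA$.

Finally, $\mu=4W_{z\bar z}$, so \eqref{eq:complex} says that the
distribution $8W_{zz}+\sigma$ is holomorphic in the plane. It has compact
support and therefore vanishes. Thus $W_{zz}=-u_z^2/2$ and $\Delta W=k$ in
$\Omega$. These two equations are equivalent to \eqref{eq:hessian}, and the
first gives \eqref{eq:hessian-disk} by the chain rule.
\end{proof}

\section{H\"older continuity up to the boundary}\label{sec:holder}

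Since $C<0$, the quadrature identity bounds the area of the region where $u$
is small in terms of the region where it is not. Maz'ya's inequality
controls the latter. We combine the two by a weighted version of Widman's
hole-filling argument \cite{Widman}.

\begin{proposition}\label{prop:holder}
There is $\delta\in(0,1/4]$ such that
\begin{equation}\label{eq:holder}
 |f'(w)|+|\nabla U(w)|\le K(1-|w|)^{\delta-1}\qquad\text{in }\D.
\end{equation}
In particular $f,U\in C^{0,\delta}(\overline\D)$, and $\Gamma$ is a Jordan
curve.
\end{proposition}

\begin{proof}
\emph{Step 1: The Riemann map.}
Consider the finite measures
\[
 m=|f'|^2\dA+U^2\lambda\dth,\qquad m_+=U^4|f'|^2\dA
\]
on $\overline\D$. Since $C<0$, $G(0)=0$, and $u$ is bounded, we have
$k\le C/2+Ku^4$. Hence \eqref{eq:quadrature} gives
\begin{equation}\label{eq:domination}
 \int\omega\dd m\le K\int\omega\dd m_+
 \qquad\text{for every bounded harmonic }\omega\ge0.
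\end{equation}

For $\zeta\in\T$, write $d(w)=|w-\zeta|$ and
$D_r=\{w\in\overline\D:d(w)<r\}$. Put
\[
 \varepsilon(r)=\sup_{\zeta\in\T}\Big(\int_{D_{2r}}|\nabla U|^2\dA
 +\int_{D_{2r}\cap\T}U^2\lambda\dth\Big),
\]
so that $\varepsilon(r)\downarrow0$ as $r\downarrow0$. Let $0\le\chi\le1$ be
a smooth cutoff, equal to $1$ on $D_r$ and to $0$ off $D_{2r}$, with
$|\nabla\chi|\le2/r$. Choose uniformly bounded $u_j\in\mathcal V$ converging
to $u$ in $X$. The functions $(\chi\circ f^{-1})u_j^2$ are continuous on
$\overline\Omega$, by Lemma~\ref{lem:conformal} and because $u_j=0$ on
$\Gamma\setminus\Gamma_0$. Applying \eqref{eq:mazya} to them and letting
$j\to\infty$, we get
\[
 m_+(D_r)^{1/2}\le K\int_\D\big(|\nabla\chi|+\chi|\nabla U|\big)|f'|\dA
 +K\int_\T\chi U^2\lambda\dth.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hole}
 m_+(D_r)\le K\big(m(D_{2r})-m(D_r)\big)+K\varepsilon(r)\,m(D_{2r}).
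\end{equation}

Let $0<\gamma\le1/2$ and $\rho>0$. The bounded harmonic function
$\omega(w)=\re\,(1+\rho-\bar\zeta w)^{-\gamma}$ lies between
$\frac12(\rho+d)^{-\gamma}$ and $2(\rho+d)^{-\gamma}$. Set
\[
 M=\int(\rho+d)^{-\gamma}\dd m
 =\gamma\int_0^\infty\frac{m(D_r)}{(\rho+r)^{\gamma+1}}\dd r<\infty,
\]
and observe that
\[
 \gamma\int_0^\infty\frac{m(D_{2r})}{(\rho+r)^{\gamma+1}}\dd r
 =\int(\rho+d/2)^{-\gamma}\dd m\le2^\gamma M.
\]
We apply \eqref{eq:domination}, and then use \eqref{eq:hole} for $r<r_0$ and
the bound $m_+(D_r)\le m_+(\overline\D)$ for $r\ge r_0$. This yields
\[
 M\le K\gamma\int_0^\infty\frac{m_+(D_r)}{(\rho+r)^{\gamma+1}}\dd r
 \le K_1\big(2^\gamma-1+\varepsilon(r_0)\big)M+K_1r_0^{-\gamma},
\]
where $K_1$ is independent of $\gamma,r_0,\rho,\zeta$. Fix $\gamma$ and
$r_0$ so small that the coefficient of $M$ on the right is at most $1/2$.
Then $M$ is bounded independently of $\rho$ and $\zeta$, and so
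$m(D_\rho)\le K\rho^\gamma$. The mean value inequality for $|f'|^2$ on the
disk of radius $1-|w|$ about $w$ now gives the bound for $f'$ in
\eqref{eq:holder}, with $\delta=\gamma/2$.

\smallskip\noindent
\emph{Step 2: The solution.}
Write $t=1-|w|$. The function $U$ is bounded and
$|\Delta U|\le K|f'|^2\le Kt^{-2}$, so $|\nabla U|\le K/t$ by the interior
gradient estimate. Step 1 and \eqref{eq:koebe} then give
\[
 |F|\le Kt^{2\delta-2},\qquad|\nabla F|\le Kt^{2\delta-3}.
\]
The positive superharmonic function $(1-|w|^2)^{2\delta}$ satisfies
\[
 -\Delta(1-|w|^2)^{2\delta}=8\delta(1-2\delta|w|^2)(1-|w|^2)^{2\delta-2},
\]
so a multiple of it dominates the Green potential of $|F|$. Hence
$|Y|\le Kt^{2\delta}$. Interior Schauder estimates give
$|\nabla Y|\le Kt^{2\delta-1}$ and $|D^2Y|\le Kt^{2\delta-2}$. Inserting
these bounds and \eqref{eq:koebe} in \eqref{eq:hessian-disk}, we obtain
$|\nabla U|^2\le Kt^{2\delta-2}$.

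This proves \eqref{eq:holder}, and H\"older continuity follows by
integration. By Lemma~\ref{lem:conformal}(1), $f$ is injective on
$\overline\D$.
\end{proof}

Decreasing $\delta$, we assume from now on that it is irrational. This
avoids borderline exponents in two iterations below. Define the open set
\[
 \T_+=\{\zeta\in\T:U(\zeta)>0\}.
\]

\begin{lemma}\label{lem:length}
We have $\T_+\subset O$.
\end{lemma}

\begin{proof}
Let $I$ be a closed arc on which $U\ge c>0$, and let $E=I\setminus O$. If
$u_j\in\mathcal V$ converge to $u$ in $X$, the functions $(U-u_j\circ f)/c$
are continuous on $\overline\D$, are at least $1$ on $E$, and tend to zero
in $H^1(\D)$. Hence the compact set $E$ has zero logarithmic capacity, and
so Hausdorff dimension zero. As $f$ is H\"older continuous,
$\mathcal H^1(f(E))=0$. Therefore
$\mathcal H^1(f(I))\le c^{-2}\int_\T U^2\lambda\dth<\infty$, and the
interior of $I$ lies in $O$.
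\end{proof}

\section{Boundary analysis and regularity}\label{sec:boundary}

We say that a property holds \emph{near $\T_+$} if it holds in some
neighborhood, relative to $\overline\D$, of each point of $\T_+$.

\begin{proposition}\label{prop:local}
Near $\T_+$, the functions $f$, $U$, and $Y$ are of class $C^{2,\alpha}$ for
every $\alpha\in(0,1)$, and $f'\ne0$. On $f(\T_+)$ the conditions
\eqref{eq:pointwise} hold, and
\begin{equation}\label{eq:W-boundary}
 W=0,\qquad\nabla W=\frac\beta4u^2\nu.
\end{equation}
\end{proposition}

\begin{proof}
We use the elementary bounds
\begin{equation}\label{eq:poisson}
 P(w,e^{i\theta})\le\frac K{|w-e^{i\theta}|},\qquad
 |\partial_\theta^2P(w,e^{i\theta})|\le\frac K{|w-e^{i\theta}|^3}.
\end{equation}

\smallskip\noindent
\emph{Step 1: $f'$ is bounded near $\T_+$.}
Suppose that $f$ is of class $C^{0,a}$ near $\T_+$, where $0<a<1$ and
$a\ne1/2$. Let $\zeta$ range over a compact subset of $\T_+$, and define $d$
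and $D_r$ as before. The integral of $|f'|^2$ over $D_r$ is the area of
$f(D_r\cap\D)$, so it is at most $K\min\{r^{2a},1\}$.

Let $I$ be the arc of small length $\rho$ centered at $\zeta$. By
\eqref{eq:poisson}, its harmonic measure is at most $K\rho/(\rho+d)$. Since
$U$ is bounded below on $I$, identity \eqref{eq:balayage} gives
\[
 \int_I\lambda\dth\le K\int_\D\frac{\rho\,|f'|^2}{\rho+d}\dA
 \le K\rho\int_0^\infty\frac{\min\{r^{2a},1\}}{(\rho+r)^2}\dd r
 \le K\rho^{a'},\qquad a'=\min\{2a,1\}.
\]
By Lemmas~\ref{lem:conformal} and~\ref{lem:length}, the restriction of $f$
to $\T_+$ is locally of class $C^{0,a'}$. As $f$ is the Poisson integral of
its boundary values, it follows that
$|wf'(w)|=|\partial_\theta f(w)|\le K(1-|w|)^{a'-1}$ near $\T_+$. So $f$ is
of class $C^{0,a'}$ near $\T_+$.

Starting from $a=\delta$, we reach $a'=1$ in finitely many steps. Thus $f'$
is bounded near $\T_+$. By Fatou's theorem, $|f'|$ has nontangential limit
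$\lambda$ almost everywhere on $\T_+$.

\smallskip\noindent
\emph{Step 2: First derivatives of $Y$ and $U$.}
Now $F$ is bounded near $\T_+$. Hence $Y$ has second derivatives in $L^p$
near $\T_+$ for every $p<\infty$, and $N=\partial_rY$ is locally of class
$C^{0,\alpha}$ on $\T_+$ for every $\alpha<1$. By Lemma~\ref{lem:length},
smooth functions on $\overline\D$ whose support meets $\T$ only within
$\T_+$ give admissible test functions in \eqref{eq:weak}. So $U$ is a weak
solution of
\[
 -\Delta U=g(U)|f'|^2\quad\text{in }\D,\qquad
 \partial_rU=-\beta\lambda U=-\frac{4N}U\quad\text{on }\T_+.
\]
The Neumann datum is locally of class $C^{0,\delta}$. Thus $U$ is of class
$C^{1,\delta}$, and then of class $C^{1,\alpha}$, near $\T_+$. We identify
$\lambda$ on $\T_+$ with the locally $C^{0,\alpha}$ function
$4N/(\beta U^2)$.

\smallskip\noindent
\emph{Step 3: $\lambda>0$ on $\T_+$.}
Suppose, after a rotation of $\D$, that $1\in\T_+$ and $\lambda(1)=0$. For
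every $a>0$ we have
\begin{equation}\label{eq:transfer}
 \lambda(e^{i\theta})=O(|\theta|^a)\text{ as }\theta\to0
 \quad\Longrightarrow\quad
 f'(w)=O(|1-w|^a)\text{ as }w\to1.
\end{equation}
To see this, apply the maximum principle to the bounded holomorphic function
$f'(w)(1+\eta-w)^{-a}$ on $\D\cap\{|w-1|<r_1\}$, with $r_1$ small and fixed.
Its boundary values are essentially bounded uniformly in $\eta>0$, and we
let $\eta\downarrow0$.

By Step 2 we may take $a=1/4$ in \eqref{eq:transfer}, which gives
$|F(w)|\le K|1-w|^{1/2}$ for $|w-1|<r_1$. Since $N\ge0$ and $N(1)=0$,
\begin{align*}
 N(e^{i\theta})&\le N(e^{i\theta})+N(e^{-i\theta})-2N(1)\\
 &=\int_\D\big[P(w,e^{i\theta})+P(w,e^{-i\theta})-2P(w,1)\big]F(w)\dA.
\end{align*}
Split this integral at $|w-1|=2|\theta|$ and $|w-1|=r_1$. Using the first
bound in \eqref{eq:poisson} on the innermost part and the second bound on
the other two, we find
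\[
 N(e^{i\theta})\le K|\theta|^{3/2}
 +K\theta^2\int_{2|\theta|}^{r_1}t^{-3/2}\dd t+K\theta^2\|F\|_{L^1}
 \le K|\theta|^{3/2}.
\]
Now \eqref{eq:transfer} with $a=3/2$ gives $|f'(r)|\le K(1-r)^{3/2}$ as
$r\uparrow1$. This contradicts \eqref{eq:koebe}.

\smallskip\noindent
\emph{Step 4: Higher regularity.}
On $\T_+$ we have $Y=0$ and $|Y_w|=N/2>0$. Near $\T_+$ we may therefore
write \eqref{eq:hessian-disk} as
\begin{equation}\label{eq:preschwarzian}
 (\log f')'=\frac{Y_{ww}+\frac12U_w^2}{Y_w}.
\end{equation}
The right side is in $L^p$ for every $p<\infty$. So $\log f'$ is of class
$C^{0,\alpha}$ near $\T_+$, and in particular $f'\ne0$ there. Then $F$ is of
class $C^{0,\alpha}$ and $Y$ is of class $C^{2,\alpha}$. A second use of
\eqref{eq:preschwarzian} shows that $f$ is of class $C^{2,\alpha}$. Schauder
estimates for the Neumann problem in Step 2 give the same for $U$.

Dividing the identities $\partial_rY=N$ and $\partial_rU=-\beta\lambda U$ by
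$\lambda=|f'|$ yields \eqref{eq:W-boundary} and the Robin condition.
Differentiating \eqref{eq:W-boundary} along the boundary gives
$\tau\cdot D^2W\,\tau=\beta\kappa u^2/4$. By \eqref{eq:hessian}, the left
side equals $(2k+\beta^2u^2-u_s^2)/4$. This proves \eqref{eq:pointwise}.
\end{proof}

\begin{remark}
Steps 1--3 control the boundary values of $|f'|$, and so cannot detect a
singular inner factor of $f'$. Such a factor is the source of the
counterexamples in \cite{Zhang}. Here it is excluded by
\eqref{eq:preschwarzian}, which comes from the nonholomorphic vector fields
in \eqref{eq:inner}.
\end{remark}

It remains to show that $\T_+=\T$. We first bound the turning of a concave
boundary arc.

\begin{lemma}\label{lem:turning}
Let $0<\rho<1$. Suppose that the arc $\{e^{i\theta}:\rho/2\le\theta\le3\rho\}$
lies in $\T_+$ and that $\kappa\le0$ on its image. Then, with an absolute
constant $K$,
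\[
 \int_\rho^{2\rho}|\kappa(f(e^{i\theta}))|\,|f'(e^{i\theta})|\dth\le K.
\]
\end{lemma}

\begin{proof}
For $w=e^{i\theta-y}$, let $h(\theta,y)=\re\,(1+wf''(w)/f'(w))$. This
function is harmonic for $y>0$, and $|h|\le K/y$ for $0<y\le1$ by
\eqref{eq:koebe}. It is continuous up to the given arc, where
$h(\theta,0)=\kappa|f'|$.

Choose nonnegative smooth cutoffs $\chi_1,\chi_2$ with derivatives of order
$j\le2$ bounded by $K\rho^{-j}$, as follows. The function $\chi_1$ is
supported in $(\rho/2,3\rho)$ and equals $1$ on $[\rho,2\rho]$. The function
$\chi_2$ equals $1$ on $[0,\rho/2]$ and vanishes on $[\rho,\infty)$. Then
$\psi=y\chi_1(\theta)\chi_2(y)$ satisfies $|\Delta\psi|\le Ky/\rho^2$, and
its support has area at most $3\rho^2$. Green's formula, applied to
$h(\theta,y+\eta)$ with $\eta\downarrow0$, gives
\[
 -\int h(\theta,0)\chi_1(\theta)\dth=\iint_{y>0}h\,\Delta\psi\dth\dd y\le K.
\]
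Since $h(\theta,0)\le0$ on the support of $\chi_1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Either $\T_+=\T$ or $\T_+=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise, after a rotation of $\D$, we have $U(1)=0$ and $U(e^{i\theta})>0$
for all small $\theta>0$. Along this arc $2k+\beta^2u^2\to2C<0$ as
$\theta\downarrow0$. Hence there is $\rho_0\in(0,1)$ such that, by
\eqref{eq:pointwise},
\[
 -\beta\kappa u^2\ge|C|+u_s^2\ge2|C|^{1/2}|u_s|
 \qquad\text{for }0<\theta\le3\rho_0.
\]
On this part of the boundary, $\kappa<0$ and $|(1/u)_s|\le K|\kappa|$. By
Lemma~\ref{lem:turning},
\[
 \Big|\frac1{U(e^{i\rho})}-\frac1{U(e^{2i\rho})}\Big|\le K
 \qquad\text{for }0<\rho\le\rho_0.
\]
With $\rho_j=2^{-j}\rho_0$, summation gives $1/U(e^{i\rho_j})\le K(j+1)$. But
$U(e^{i\rho_j})\le K2^{-j\delta}$ by Proposition~\ref{prop:holder}. These
bounds are incompatible for large $j$.
\end{proof}

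The second alternative is the purely Dirichlet case. We exclude it by
reflection with an approximate Schwarz function, in the spirit of the theory
of quadrature domains \cite{Sakai} and of pseudoanalytic extension
\cite{Dynkin}.

\begin{lemma}\label{lem:dirichlet}
The set $\T_+$ is not empty.
\end{lemma}

\begin{proof}
Suppose that $U=0$ on $\T$. Then $\mu$ has the bounded density
$k\mathbf 1_\Omega$, so $W\in C^1(\R^2)$. Since $W=0$ in $\Omega_\infty$, we
have $\nabla W=0$ on $\Gamma$. The function $S(z)=\bar z-4W_z/C$ is
continuous on $\overline\Omega$, of class $C^1$ in $\Omega$, and satisfies
\[
 S=\bar z\quad\text{on }\Gamma,\qquad
 S_{\bar z}=1-\frac kC=-\frac{G(u)}C\quad\text{in }\Omega.
\]
Thus $\widetilde f(\zeta)=\overline{S(f(1/\bar\zeta))}$ is continuous for
$1\le|\zeta|\le2$ and agrees with $f$ on $\T$.

Assume that $|f'(w)|\le K(1-|w|)^{a-1}$ for some $a\in(0,1)$. Since
$G(U)\le KU\le K(1-|w|)^\delta$, the chain rule gives
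$|\partial_{\bar\zeta}\widetilde f|\le K(|\zeta|-1)^{a+\delta-1}$, which is
integrable. By the Cauchy--Green formula, for $w\in\D$,
\[
 f(w)=\frac1{2\pi i}\int_{|\zeta|=2}\frac{\widetilde f(\zeta)}{\zeta-w}\dd\zeta
 -\frac1\pi\int_{1<|\zeta|<2}
 \frac{\partial_{\bar\zeta}\widetilde f(\zeta)}{\zeta-w}\dA(\zeta).
\]
Differentiating in $w$ and integrating over the circles $|\zeta|=1+t$, we
obtain
\[
 |f'(w)|\le K+K\int_0^1\frac{t^{a+\delta-1}}{t+1-|w|}\dd t.
\]
The right side is at most $K(1-|w|)^{a+\delta-1}$ if $a+\delta<1$, and it is
bounded if $a+\delta>1$.

Starting from $a=\delta$, we find after finitely many steps that $f'$ is
bounded. Hence $\Gamma$ has finite length and the constant $1$ belongs to
$X$. Using it in \eqref{eq:weak} gives
$\int_\Omega g(u)\dx=\beta\int_\T U\lambda\dth=0$, contrary to \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Lemmas~\ref{lem:dichotomy} and~\ref{lem:dirichlet} give $\T_+=\T$. By
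Propositions~\ref{prop:holder} and~\ref{prop:local}, $f$ is a $C^{2,\alpha}$
diffeomorphism of $\overline\D$ onto $\overline\Omega$, and the remaining
assertions hold on all of $\Gamma$.
\end{proof}

\section{Rigidity for Robin torsion}\label{sec:rigidity}

We now know that a stationary solution is positive on $\overline\Omega$,
that $u,W\in C^{2,\alpha}(\overline\Omega)$, and that \eqref{eq:W-boundary}
holds on $\Gamma$. Theorem~\ref{thm:main} therefore follows from
\cite[Theorem~1.1]{LiYang}. We give a direct proof, to be reused in
Section~\ref{sec:eigenvalue}. The quartic expression and the choice of a
boundary extremum of $u$ are due to Li and Yang.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a disk the torsion function is radial, so \eqref{eq:classical} holds and
the disk is stationary. Conversely, let $\Omega$ be stationary. By
Lemma~\ref{lem:variation}, Theorem~\ref{thm:regularity} applies with
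$g\equiv1$ and $k=u+C$.

\smallskip\noindent
\emph{Step 1: A family of harmonic functions.}
For $p\in\R^2$ and $x\in\overline\Omega$, put $v=(x-p)/2$ and
\begin{equation}\label{eq:bp}
 b_p=W-2v\cdot\nabla W+H(u,|v|),\qquad H(t,\ell)=(t+C)\ell^2+\frac14\ell^4.
\end{equation}
By \eqref{eq:hessian},
\begin{equation}\label{eq:partial-gradient}
 \nabla(W-2v\cdot\nabla W)=-2D^2W\,v
 =(\nabla u\cdot v)\nabla u-\Big(k+\frac12|\nabla u|^2\Big)v.
\end{equation}
The gradient of $H(u,|v|)$ is $|v|^2\nabla u+(k+|v|^2/2)v$. With
$\xi=\nabla u+v$, the sum is
\begin{equation}\label{eq:gradient}
 \nabla b_p=(\xi\cdot v)\,\xi-\frac12|\xi|^2v.
\end{equation}
Since $Dv=\Id/2$, taking the divergence gives
\begin{equation}\label{eq:laplacian}
 \Delta b_p=(\xi\cdot v)\diver\xi
 +\sum_{i,j}v_i\xi_j(\partial_j\xi_i-\partial_i\xi_j).
\end{equation}
The field $\xi$ is a divergence-free gradient, so $b_p$ is harmonic.

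\smallskip\noindent
\emph{Step 2: The joint minimum.}
As $|p|\to\infty$, $b_p(x)\to\infty$ uniformly in $x$. Hence $b_p(x)$ has a
minimum $b_*$ over all pairs $(x,p)$. If $b_p$ takes the value $b_*$ in
$\Omega$, then $b_p\equiv b_*$ on $\overline\Omega$. In any case, some
minimizing pair has $x\in\Gamma$. On $\Gamma$, by \eqref{eq:W-boundary},
\[
 b_p=H(u,|v|)-\frac\beta2u^2\,v\cdot\nu.
\]
For fixed $x$, the vector $v$ varies freely with $p$. Since $u>0$ and
$H(t,\ell)=O(\ell^2)$ as $\ell\to0$, it follows that
\begin{equation}\label{eq:normal}
 \text{every minimizing pair with }x\in\Gamma\text{ has }
 v=\ell\nu\text{ for some }\ell>0.
\end{equation}
Fix such a pair and its value of $\ell$. The function
$t\mapsto H(t,\ell)-\beta\ell t^2/2$ is concave, so its minimum over the
interval $u(\Gamma)$ is attained at an endpoint. Choose $x_0\in\Gamma$ where
$u$ takes this endpoint value, and let $p=x_0-2\ell\nu(x_0)$. Then $(x_0,p)$
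is also a minimizing pair, and $u_s(x_0)=0$.

\smallskip\noindent
\emph{Step 3: Conclusion.}
At $x_0$ both $\xi$ and $v=\ell\nu$ are normal to $\Gamma$, so
\eqref{eq:gradient} gives $\partial_\nu b_p(x_0)=\ell|\xi|^2/2\ge0$. By
Hopf's lemma, $b_p$ must take the value $b_*$ in $\Omega$. Hence
$b_p\equiv b_*$, and $(x,p)$ is a minimizing pair for every $x\in\Gamma$. By
\eqref{eq:normal}, $x-p$ is normal to $\Gamma$ at every point. Therefore
$|x-p|$ is constant on $\Gamma$, and $\Omega$ is a disk.
\end{proof}

\begin{remark}
The auxiliary function of \cite{LiYang} is $b=\min_pb_p$. Step 1 shows that
it is a minimum of harmonic functions, which gives another proof of its
superharmonicity.
\end{remark}

\section{Rigidity for the first eigenvalue and semilinear problems}
\label{sec:eigenvalue}

For the eigenvalue, we replace the quartic by an expression built from the
radial eigenfunction. The functions $b_p$ are then no longer harmonic, but
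they still obey the minimum principle.

\begin{theorem}\label{thm:eigenvalue}
Let $\beta>0$. A Carath\'eodory domain is stationary for $\Lambda_\beta$ if
and only if it is a disk.
\end{theorem}

\begin{proof}
Write $\Lambda=\Lambda_\beta(\Omega)$, and let $u$ be a positive first
eigenfunction. On a disk $u$ is radial, and integration by parts shows that
$\mathcal E(V)$ is a constant multiple of $\int_\Gamma V\cdot\nu\ds$. So
disks are stationary. Conversely, let $\Omega$ be stationary. By
Lemma~\ref{lem:variation}, Theorem~\ref{thm:regularity} applies with
$k=\Lambda u^2/2+C$.

Let $\phi(r)=J_0(\sqrt\Lambda\,r)$, where $J_0$ is the Bessel function, and
let $r_*$ be the first positive zero of $\phi$. On $[0,r_*)$ the function
$q=-\phi'/\phi$ satisfies
\[
 (rq)'=r(\Lambda+q^2),\qquad q(r)=O(r)\text{ as }r\to0,\qquad
 q(r)\to\infty\text{ as }r\to r_*.
\]
For $r=|x-p|<r_*$, define $b_p$ as in \eqref{eq:bp}, but with
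\[
 H(t,\ell)=C\ell^2+\frac12\,\ell\,q(2\ell)\,t^2.
\]
Put $e=(x-p)/r$ and $\xi=\nabla u+q(r)\,u\,e=\phi\nabla(u/\phi)$, where
$\phi=\phi(r)$. Both $rq(r)$ and $q(r)e$ are smooth at $x=p$. The gradient
of $H(u,|v|)$ is now
\[
 qu|v|\nabla u+\Big(k+\frac12q^2u^2\Big)v.
\]
Adding \eqref{eq:partial-gradient}, we recover \eqref{eq:gradient}, and
hence \eqref{eq:laplacian}. Since $\diver(\phi\xi)=0$ and $\xi/\phi$ is a
gradient,
\[
 \diver\xi=q\,e\cdot\xi,\qquad
 \partial_j\xi_i-\partial_i\xi_j=q\,(e_i\xi_j-e_j\xi_i).
\]
Therefore
\[
 \Delta b_p=q\,|v|\,|\xi|^2=2q\,|\nabla b_p|.
\]
Thus $b_p$ solves a linear equation $\Delta b_p=\mathbf c\cdot\nabla b_p$
with $|\mathbf c|\le2|q|$. The strong minimum principle and Hopf's lemma
apply to it wherever $r<r_*$.

Because $\min_{\overline\Omega}u>0$, we have $b_p(x)\to\infty$ uniformly as
$|x-p|\to r_*$. So the joint minimum $b_*$ over $|x-p|<r_*$ is attained. For
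each $p$, the set $\{x\in\Omega:|x-p|<r_*,\ b_p(x)=b_*\}$ is open by the
strong minimum principle, and it is closed in $\Omega$ by this blow-up. If
it is nonempty, then $b_p$ is defined and equal to $b_*$ on all of
$\overline\Omega$.

Finally, $H(t,\ell)=O(\ell^2)$ as $\ell\to0$, and the function
$H(t,\ell)-\beta\ell t^2/2$ is affine in $t^2$. Its minimum over
$t\in u(\Gamma)\subset(0,\infty)$ is thus attained at an endpoint. These are
all the properties used in Steps 2 and 3 of the proof of
Theorem~\ref{thm:main}. Hence $\Omega$ is a disk.
\end{proof}

The regularity theorem also removes the smoothness assumption from the
semilinear result of Li and Yang.

\begin{corollary}\label{cor:semilinear}
Let $g\in C^1([0,\infty))$ be positive and nonincreasing. If a
Carath\'eodory domain $\Omega$ carries a stationary solution $u$, then
$\Omega$ is a disk and $u$ is radial.
\end{corollary}

\begin{proof}
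Here $tg(t)\le G(t)$, so \eqref{eq:g} holds. By
Theorem~\ref{thm:regularity}, $\Omega$ is a simply connected $C^{2,\alpha}$
domain, and $u\in C^{2,\alpha}(\overline\Omega)$ is a positive solution of
$-\Delta u=g(u)$ satisfying \eqref{eq:pointwise}. Under these hypotheses,
with $g>0$ and $g'\le0$, the conclusion is \cite[Theorem~6.1]{LiYang}.
\end{proof}

\end{document}
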